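\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Short Proofs for Typical Besicovitch Sets and Their Code Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bell, Fleissner-Kates and Keleti proved that there is a compact family of lines in $\R^n$, with a line in every direction, such that every line meets the union of the members other than itself in length zero. We prove this from first principles, using one explicit series and one estimate.

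We also reprove their theorems on typical Besicovitch sets and typical code sets, including non-stickiness and the dimension $n-j$ of the set of directions with exactly $j$ unit segments. The proofs rest on a short lemma which lets us prescribe a code set approximately above any closed set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
A set with a unit segment in every direction can have measure zero, as Besicovitch discovered in 1919 (see \cite{Bes}). In 2003 K\"orner \cite{Kor} showed that this is the typical behavior in the sense of Baire category. In 2018 Chang, Cs\"ornyei, H\'era and Keleti \cite{CCHK} applied category arguments to compact sets that code other Kakeya-type configurations. In 2020 K\'atay \cite{Kat} studied how typical planar Besicovitch sets meet lines. Bell, Fleissner-Kates and Keleti \cite[Theorem 1.1]{BFK} have now extended his result to all dimensions.

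\begin{theorem}\label{t:exist}
Let $n\ge2$. Some compact family $\cL$ of lines in $\R^n$ has a member in every direction and satisfies
\begin{equation}\label{e:good}
\cH^1\Big(\Lambda\cap\bigcup_{\ell\in\cL,\ \ell\ne\Lambda}\ell\Big)=0
\qquad\text{for every line }\Lambda\subseteq\R^n .
\end{equation}
\end{theorem}

Their proof starts from K\'atay's theorem. That theorem is proved by duality and two category arguments, and it relies on Talagrand's theorem on projections \cite{Tal} and the Simon--Solomyak theorem on radial projections of self-similar sets \cite{SS}. In Section~\ref{s:explicit} we replace this whole chain by a direct computation, which uses no category and quotes no theorem.

The planar lines we use are not new. Up to normalization they are those of Bishop \cite{Bis}, except that his slowly varying sequence is now dense in $\R$ instead of $[0,1]$. Related digit constructions are due to Sawyer \cite{Saw} and Keich \cite{Kei}. Bishop estimates the vertical sections. Our addition is to localize the estimate to a short piece of an arbitrary line, weighted by the measure of the lines that cross the piece. This is in the spirit of Sawyer's passage from linear to $C^1$ functions. Other explicit planar sets with controlled line sections were found by Chen, Yan and Zhong \cite{CYZ}.

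\subsection{Definitions and notation}
We keep the terminology of \cite{BFK}. A family of lines is \emph{good} if it satisfies \eqref{e:good}. Subfamilies, similar copies and finite unions of good families are good.

Let $X,Y$ be nonempty compact metric spaces, and give $X\times Y$ the $\ell^2$ product metric. A \emph{code set} is a compact $A\subseteq X\times Y$ with $\proj_1A=X$. Its \emph{fibers} are the sets $A_x=\{y:(x,y)\in A\}$. With the Hausdorff metric, the code sets form a complete space $\cC(X,Y)$. A property is \emph{typical} if it holds on a dense $G_\delta$ subset of this space. A space is \emph{perfect} if none of its points is isolated.

In the \emph{Besicovitch setting}, $X=\mathbb{RP}^{n-1}$ is the space of lines through the origin, $Y=[0,1]^n$ and $n\ge2$. A point $(x,y)$ codes the line $x+y$, and also the closed unit segment of that line centered at $y$. We write $\cL(A)$ for the family of lines coded by $A$, $K_L(A)$ for their union, and $K_C(A)$ for the union of the coded segments.

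The lines of $\R^n$ form a manifold of dimension $2n-2$, which carries its usual metric. A family of lines is a \emph{witness} for $K\subseteq\R^n$ if it has a member in every direction and each member contains a unit segment lying in $K$. The set $K$ is \emph{sticky} if it has a witness of packing dimension $n-1$.

\subsection{Further results}
Our second aim is to prove the main results of \cite{BFK} on typical Besicovitch sets, namely their Theorems 1.13 and 1.14 and the sharp form of non-stickiness.

\begin{theorem}\label{t:bes}
In the Besicovitch setting, a typical $A$ and the set $K=K_C(A)$ satisfy the following.
\begin{enumerate}
\item $\cL(A)$ is good. Every line meets $K$ in a set of length zero, or in the union of such a set and a unit segment. No two unit segments in $K$ are collinear.
\item At most $n$ unit segments in $K$ share a direction. For $1\le j\le n$, the directions with exactly $j$ of them form a nonempty set of Hausdorff dimension $n-j$.
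\item Every witness for $K$ has packing dimension $2n-2$. In particular, $K$ is not sticky.
\item $K_L(A)$ is Lebesgue null and satisfies (2) with lines in place of unit segments.
\end{enumerate}
\end{theorem}

With little extra work we obtain their Theorem 1.12 on general code sets.

\begin{theorem}\label{t:code}
A typical $A\in\cC(X,Y)$ satisfies the following.
\begin{enumerate}
\item If $Y$ is perfect, then $A$ is totally disconnected.
\item If $X,Y$ are perfect and $X$ has covering dimension $k<\infty$, then $\max_x\#A_x=k+1$.
\item If $X$ is a Lipschitz manifold with boundary of dimension $k\ge1$ and $Y$ is perfect, then $\dim_H\{x:\#A_x=j\}=k+1-j$ for $1\le j\le k+1$.
\item $\cH^s(A)=\cH^s(X)$ for any given $s>0$, $\dim_HA=\dim_HX$, and $\dim_H\proj_2A=0$.
\item If $Y=[0,1]^d$ and $0<\dim_PX<\infty$, then $\dim_PA=\dim_PX+d$.
\item Let $X=[0,1]^k$ and $Y=[0,1]^d$. For any given linear subspace $L\not\subseteq\R^k\times\{0\}$, the orthogonal projection $\proj_L$ is injective on $A$, and
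\[\dim_H\proj_LA=\dim\big(L\cap(\R^k\times\{0\})\big).\]
For any given line $l\subseteq\R^d$ through the origin, $\proj_{\R^k\times l}A$ is the graph of a continuous map from a subset of $l$ onto $X$. Finally, $A$ is purely $k$-unrectifiable.
\end{enumerate}
\end{theorem}

In \cite{BFK}, the fiber counts use Hurewicz's theorem on finite-to-one maps, the Menger--Urysohn formula and a special tiling. Non-stickiness uses the openness and quasicontinuity of a restriction map, and a packing dimension formula derived from the Joyce--Preiss theorem. Unrectifiability uses the Besicovitch--Federer theorem. We need none of these. Apart from Baire's theorem and basic facts on measure and dimension, the only input to Theorem~\ref{t:bes} is Lebesgue's covering theorem.

We do borrow several ideas from \cite{BFK}: the passage from the plane to $\R^n$ by products, approximation by flat or tilted pieces, and the scheme of Section~\ref{s:good}, which goes back to \cite{Kat}. These steps are proved here in full. The minimality principle of \cite{BFK} and its statements on $k$-planes and partial Besicovitch sets are not revisited.

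\subsection{AI declaration}
This paper, including its proofs, was written by an AI system.

\section{Preliminaries}\label{s:prelim}
We set up the one category lemma that we need. The proof of Theorem~\ref{t:exist} does not use this section.

An open set $W\subseteq X\times Y$ is \emph{full} if $\proj_1W=X$. A \emph{step set} is a code set $\bigcup_iF_i\times\{y_i\}$, where $\{F_i\}$ is a finite closed cover of $X$. If $W$ is full, the open sets $\{x:(x,y)\in W\}$, $y\in Y$, cover $X$. By the Lebesgue number lemma, every sufficiently fine finite closed cover therefore carries a step set contained in $W$. The step set stays in $W$ if the $y_i$ move slightly. So we may take them distinct if $Y$ is perfect, and in the interior of $Y$ if $Y$ is a cube.

\begin{definition}
A compact set $E\subseteq X\times Y$ with projection $Q=\proj_1E$ \emph{forces} a property if there is an open $O\supseteq E$ such that every code set $A$ with $A\cap(Q\times Y)\subseteq O$ has the property.
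\end{definition}

\begin{lemma}\label{l:force}
Let $X$ be perfect. If every full open set contains a compact set that forces a property $\Phi$, then $\Phi$ holds on a dense open subset of $\cC(X,Y)$.
\end{lemma}

\begin{proof}
Given a code set $A_0$ and $\eps>0$, cover $A_0$ by finitely many open boxes $U_i\times V_i$ of diameter less than $\eps$, each meeting $A_0$. A code set that lies in the union of the boxes and meets each of them is within $\eps$ of $A_0$. Choose distinct points $x_i\in U_i$ and put
\[W=\bigcup_i\big(U_i\setminus\{x_l:l\ne i\}\big)\times V_i .\]
This set is open and full. Any code set in $W$ meets the $i$th box above $x_i$, so it is within $\eps$ of $A_0$.

Let $E\subseteq W$ force $\Phi$, with $Q$ and $O$ as in the definition. The open set
\[W'=W\setminus\big((Q\times Y)\setminus O\big)\]
is full, since it contains $E$ and agrees with $W$ above $X\setminus Q$. So the code sets contained in $W'$ form a nonempty open set. All of them have $\Phi$ and are within $\eps$ of $A_0$.
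\end{proof}

\begin{remark}\label{r:isolated}
For Theorem~\ref{t:code} we must also allow isolated points in $X$. In that case let $W$ be the union of the boxes. A step set in $W$, together with one point from each box, is within $\eps$ of $A_0$. Moreover, Lemma~\ref{l:force} remains true if the forcing sets have nowhere dense projection $Q$. Indeed, $W'$ then meets every box, so both the step set and the added points can be chosen in $W'$.
\end{remark}

We also use three standard facts.

\begin{itemize}
\item[(F1)] Call a set \emph{$(s,m)$-small} if it has a countable cover $\{D_i\}$ with $\sum_i(\diam D_i)^{s+1/m}<1/m$. A set of Hausdorff dimension at most $s$ has an $(s,m)$-small open neighborhood. If $Z_1\subseteq Z_2\subseteq\cdots$ and each $Z_m$ is $(s,m)$-small, then $\dim_H\bigcup_mZ_m\le s$. Both statements follow directly from the definition of $\dim_H$.
\item[(F2)] $\dim_PZ$ is the infimum of $\sup_i\overline{\dim}_BZ_i$ over the countable covers of $Z$ by closed sets $Z_i$, where $\overline{\dim}_B$ is the upper box dimension \cite[Chapter 2]{BP}.
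\item[(F3)] (Lebesgue's covering theorem \cite[Chapter IV]{HW}.) If finitely many closed sets cover $[0,1]^d$ and none meets two opposite faces, then $d+1$ of them have a common point.
\end{itemize}

\section{An Explicit Family of Lines is Good}\label{s:explicit}
Fix a real sequence $(t_k)$ such that $t_{k+1}-t_k\to0$ and every real number is a limit point. For example, for $r=1,2,\dots$ in turn, walk from $0$ to $r$, then to $-r$, then back to $0$, in steps of length $1/r$. Let $\mu$ be the fair coin-tossing measure on $\Omega=\{-1,1\}^{\mathbb N}$. For $a\in\Omega$, let $\ell_a\subseteq\R^2$ be the graph of the affine function
\[f_a(t)=\sum_{k=1}^\infty2^{-k}a_k\,(t-t_k).\]
Since $t_k=O(k)$, the series converges and $\ell_a$ depends continuously on $a$. The slopes $\sum_k2^{-k}a_k$ fill $[-1,1]$.

\begin{proposition}\label{p:plane}
The family $\{\ell_a:a\in\Omega\}$ is good.
\end{proposition}

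\begin{proof}
Fix a line $\Lambda$ and an angle $\alpha\in(0,\pi/2)$. Let $C$ be the compact set of those $a$ for which $\ell_a$ makes an angle at least $\alpha$ with $\Lambda$. For $a\in C$ let $z(a)$ be the point where $\ell_a$ crosses $\Lambda$. Any line that meets $\Lambda$ and differs from it makes a positive angle with it, so it suffices to show that $\cH^1(z(C))=0$.

Let $I\subseteq\Lambda$ be a closed segment of length $\eps$, and consider the compact set $C_I=z^{-1}(I)$. There are arbitrarily large $k$ such that $t_k$ is within $\eps$ of the first coordinate of a point of $I$, and $|t_{j+1}-t_j|\le\eps$ for all $j\ge k$. Take such a $k$. Suppose that $a,b\in C_I$ have the same first $k$ digits, and let $t$ be the first coordinate of $z(b)$. Then $|t-t_{k+i}|\le(2+i)\eps$, so
\[
|z(a)-z(b)|\sin\alpha\le\dist(z(b),\ell_a)\le|f_b(t)-f_a(t)|
\le2\sum_{i=1}^\infty2^{-k-i}(2+i)\eps=8\eps\,2^{-k}.
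\]
Hence, if $C_I$ meets $N_k$ cylinders of length $k$, then $z(C_I)$ is covered by $N_k$ segments of length $8\eps2^{-k}/\sin\alpha$. The union of these cylinders has measure $2^{-k}N_k$. It decreases to $C_I$ as $k\to\infty$, because $C_I$ is closed. Therefore
\[\cH^1(z(C_I))\le\frac{8\eps}{\sin\alpha}\,\mu(C_I).\]
Now tile $\Lambda$ by segments $I$ of length $\eps$. Each $a$ lies in at most two of the sets $C_I$, so summing gives $\cH^1(z(C))\le16\eps/\sin\alpha$. Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exist}]
Let $\cL_0$ be the compact family of the lines
\[\{(t,f_{a^2}(t),\dots,f_{a^n}(t)):t\in\R\},\qquad a^2,\dots,a^n\in\Omega .\]
Fix a line $\Lambda$ with direction vector $u$. Suppose that $\ell\in\cL_0\setminus\{\Lambda\}$ meets $\Lambda$ at $p$, and let $(1,m_2,\dots,m_n)$ be its direction vector. The two lines are not parallel, so $u_i\ne u_1m_i$ for some $i\ge2$. Then $\pi_i(x)=(x_1,x_i)$ restricts to an affine bijection from $\Lambda$ onto a line different from $\pi_i(\ell)=\ell_{a^i}$. By Proposition~\ref{p:plane}, $\pi_i(p)$ lies in a null subset of $\pi_i(\Lambda)$ that depends only on $\Lambda$ and $i$. So all such points $p$ lie in a union of at most $n-1$ null subsets of $\Lambda$, and $\cL_0$ is good.

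Every direction whose first coordinate has the largest modulus occurs in $\cL_0$. Take for $\cL$ the union of the $n$ images of $\cL_0$ under cyclic permutations of the coordinates.
\end{proof}

\section{Typical Code Sets Give Good Families}\label{s:good}
Small copies of the family just constructed fit into any full open set. This makes goodness typical.

\begin{proposition}\label{p:good}
In the Besicovitch setting, $\cL(A)$ is good for a typical $A$.
\end{proposition}

\begin{proof}
For $m\in\mathbb N$, $p\in\R^n$ and a unit vector $u$, consider the compact set
\[T_m(A,p,u)=\{t\in[-m,m]:p+tu\in x+y\text{ for some }(x,y)\in A\text{ with }\angle(x,u)\ge1/m\}.\]
Let $\Phi_m$ be the property that $T_m(A,p,u)$ has length at most $1/m$ for all $u$ and all $|p|\le m$. The sets $T_m$ increase with $m$, so $\cL(A)$ is good if $A$ has every $\Phi_m$.

A code set $E$ with $\cL(E)$ good forces $\Phi_m$. Otherwise there are code sets $A_r$ in shrinking neighborhoods of $E$, and $(p_r,u_r)\to(p,u)$, such that each $T_m(A_r,p_r,u_r)$ has length greater than $1/m$. The points of $[-m,m]$ that lie in infinitely many of these sets form a set of length at least $1/m$. By compactness they all lie in $T_m(E,p,u)$, which is null. This is a contradiction.

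By Lemma~\ref{l:force}, it remains to find such an $E$ in a given full open set $W$. Take a step set $\bigcup_iF_i\times\{y_i\}\subseteq W$ with each $y_i$ in the interior of $Y$. With $\cL$ from Theorem~\ref{t:exist}, put
\[E=\bigcup_i\{(x,y_i+\rho v):x\in F_i,\ v\perp x,\ x+v\in\cL\}.\]
Since $\cL$ is compact and has all directions, $E$ is a code set in $W$ for small $\rho>0$. Its lines belong to the finitely many good families $y_i+\rho\cL$.
\end{proof}

\section{Typical Fibers are Finite and Rarely Large}\label{s:fibers}
Lemma~\ref{l:force} lets us work above a single cube, where one cover by boxes gives both the upper and the lower bounds.

\begin{proposition}\label{p:fibers}
Let $X$ be a Lipschitz manifold with boundary of dimension $k\ge1$, and let $Y$ be perfect. For a typical $A$, every fiber has at most $k+1$ points, and for $1\le j\le k+1$ the set $\{x:\#A_x=j\}$ is nonempty and has Hausdorff dimension $k+1-j$. In the Besicovitch setting, moreover, distinct points of $A$ code distinct lines.
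\end{proposition}

\begin{proof}
The space $X$ is a finite union of bilipschitz copies of $[0,1]^k$. It suffices to prove the assertions above one such copy $Q$, which we identify with $[0,1]^k$. Put $S_j=\{x\in Q:\#A_x\ge j\}$. Then $S_j$ is the increasing union of the sets
\[S_{j,m}=\{x\in Q:A_x\text{ contains $j$ points with mutual distances at least }1/m\}.\]
Fix $m$ and a full open set $W$.

\emph{The forcing set.} Cover $Q$ by open axis-parallel boxes $U_1,\dots,U_N\subseteq\R^k$ of diameter less than $1$, so small that $(Q\cap\overline{U_i})\times\{y_i\}\subseteq W$ for suitable distinct points $y_i$. Enlarging the boxes slightly, we arrange that their facets lie in pairwise different hyperplanes. In the Besicovitch setting we also arrange that these hyperplanes miss the finitely many points of $Q$ that are directions of vectors $y_i-y_l$. Put
\[F_i=(Q\cap\overline{U_i})\setminus\bigcup_{l<i}U_l,\qquad E=\bigcup_iF_i\times\{y_i\}\subseteq W .\]
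The closed sets $F_i$ cover $Q$, and $F_i\cap F_l\subseteq\partial U_i$ for $i<l$. So a point in $j$ of the $F_i$ lies on $j-1$ of our hyperplanes. These are distinct and have a common point, so they fix $j-1$ different coordinates. Hence the set $Z_j$ of points lying in at least $j$ of the $F_i$ has $\dim_HZ_j\le k+1-j$ for $j\le k+1$, and $Z_{k+2}=\varnothing$.

Let $G_i\subseteq X$ and $V_i\subseteq Y$ be the open $r$-neighborhoods of $F_i$ and $y_i$, and let $O=\bigcup_iG_i\times V_i$. By compactness and (F1), the following hold for small $r$.
\begin{itemize}
\item[(a)] The $V_i$ are disjoint and have diameter less than $1/m$. No $G_i$ meets two opposite faces of $Q$.
\item[(b)] The set of points lying in at least $j$ of the $G_i$ is $(k+1-j,m)$-small for $j\le k+1$, and empty for $j=k+2$.
\item[(c)] In the Besicovitch setting, $x+y\ne x+y'$ whenever $i\neq l$, $x\in G_i\cap G_l$, $y\in V_i$ and $y'\in V_l$.
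\end{itemize}

\emph{What it forces.} Let $A$ be a code set with $A\cap(Q\times Y)\subseteq O$. By (a) and (b), $S_{j,m}$ is $(k+1-j,m)$-small for $j\le k+1$, and $S_{k+2,m}=\varnothing$. By (a) and (c), two points of $A$ above $Q$ that code the same line are less than $1/m$ apart.

The sets $A\cap(Q\times V_i)$ partition $A\cap(Q\times Y)$ into relatively open sets, so they are compact. Their projections form a closed cover of $Q$, and none of them meets two opposite faces. By (F3), every slice $[0,1]^{j-1}\times\{z\}$ of $Q$ contains a point lying in $j$ of these projections, and this point belongs to $S_j$. So $S_j$ projects onto $[0,1]^{k+1-j}$ for $1\le j\le k+1$.

\emph{Conclusion.} By Lemma~\ref{l:force}, a typical $A$ has these properties for every $m$. Then distinct points above $Q$ code distinct lines, and $S_{k+2}=\varnothing$. For $j\le k+1$ the set $S_j$ is nonempty, and (F1) and the projection property give $\dim_HS_j=k+1-j$. It follows that $S_j\setminus S_{j+1}$ is also nonempty and has dimension $k+1-j$.
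\end{proof}

\section{Typical Besicovitch Sets are Far from Sticky}
Large box dimension at one scale is exhibited by finitely many points, so a finite set can force it. The passage to packing dimension is the usual application of Baire's theorem (compare \cite[Chapter 2]{BP}).

\begin{lemma}\label{l:pack}
Let $H\subseteq X$ be nonempty, closed and perfect, let $g$ be a continuous map from $X\times Y$ to a metric space, and let $s>0$. Suppose that $\overline{\dim}_Bg(G)>s$ for every nonempty relatively open $G\subseteq H\times Y$. Then for a typical $A$, every $B\subseteq A$ with $\proj_1B\supseteq H$ satisfies $\dim_Pg(B)\ge s$.
\end{lemma}

\begin{proof}
Fix a countable base of nonempty open subsets of $H$. For $U$ in this base and $m\in\mathbb N$, let $\Phi_{U,m}$ be the following property of $A$: for some $\delta\in(0,1/m)$, the image under $g$ of every subset of $A$ whose projection contains $U$ has at least $\delta^{-s}$ points with mutual distances greater than $\delta$.

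Given a full open set $W$, apply the hypothesis to $G=W\cap(U\times Y)$. We get $\delta<1/m$ and a finite set $E\subseteq G$ of at least $\delta^{-s}$ points whose images have mutual distances greater than $\delta$. As $H$ is perfect, a small perturbation makes the first coordinates of these points distinct. Now $E$ forces $\Phi_{U,m}$. Indeed, let $O$ be a union of tiny balls around the points of $E$, and suppose that $A$ lies in $O$ above $\proj_1E$. Then any subset of $A$ whose projection contains $U$ meets each of the balls.

The finite set $\proj_1E\subseteq H$ is nowhere dense in $X$. So by Lemma~\ref{l:force} and Remark~\ref{r:isolated}, a typical $A$ has every $\Phi_{U,m}$.

Let $B$ be as in the statement, and cover $g(B)$ by closed sets $Z_1,Z_2,\dots$. The compact sets $\proj_1(A\cap g^{-1}(Z_i))$ cover $H$, so by Baire's theorem one of them contains some $U$. The properties $\Phi_{U,m}$ give $\overline{\dim}_BZ_i\ge s$ for that $i$. Now apply (F2).
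\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bes}]
Let $A$ be typical. By Proposition~\ref{p:fibers}, a line contains at most one coded segment. By Proposition~\ref{p:good}, the other coded segments cover a null subset of that line. So any unit segment in $K$ is almost entirely covered by one coded segment, and hence equals it. Likewise every line in $K_L(A)$ is coded. This proves (1). It also shows that the unit segments in $K$, and the lines in $K_L(A)$, correspond bijectively to the points of $A$.

Proposition~\ref{p:fibers} with $k=n-1$ now gives (2) and its analogue for lines. In a fixed direction, all but at most $n$ lines meet the closed set $K_L(A)$ in a null set. So Fubini's theorem completes (4).

For (3), let $g(x,y)=x+y$ and $H=X$. A nonempty open $G\subseteq X\times Y$ contains a nonempty open box $U\times V$ with $V$ open in $\R^n$. The lines that have direction in $U$ and meet $V$ form an open set of lines, so $\overline{\dim}_Bg(G)=2n-2$. A witness for $K$ consists of coded lines, so it equals $g(B)$ for some $B\subseteq A$ with $\proj_1B=X$. Lemma~\ref{l:pack}, applied to all positive rational $s<2n-2$, shows that its packing dimension is at least $2n-2$. This is the dimension of the whole space of lines.
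\end{proof}

\section{General Code Sets Behave in the Same Way}
We finish with Theorem~\ref{t:code}. Two more textbook facts are needed. The covering dimension of $X$ is the least $k$ such that $X$ has arbitrarily fine finite closed covers with no point in more than $k+1$ members \cite[Chapter V]{HW}. A subset of Euclidean space is purely $k$-unrectifiable if it meets every $k$-dimensional $C^1$ submanifold in an $\cH^k$-null set \cite[Chapter 15]{Mat}.

\begin{proof}[Proof of Theorem~\ref{t:code}]
(1) Take a step set with distinct $y_i$ and $\diam F_i<1/m$, and add finitely many points. The result is a finite disjoint union of compact sets of diameter less than $1/m$, and so is every nearby code set. By Remark~\ref{r:isolated}, a typical $A$ has such a decomposition for every $m$. Hence it is totally disconnected.

(2) Every full open set contains a step set whose cover has no point in more than $k+1$ members. Small neighborhoods of the members keep this property. As in Section~\ref{s:fibers}, the step set therefore forces that no fiber has $k+2$ points with mutual distances at least $1/m$. So typically $\max_x\#A_x\le k+1$. Conversely, the decompositions in (1) project to arbitrarily fine closed covers of $X$ in which each $x$ lies in at most $\#A_x$ members. So $\max_x\#A_x\ge k+1$.

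(3) This is part of Proposition~\ref{p:fibers}.

(4) Projection gives $\cH^s(A)\ge\cH^s(X)$, so assume that $\cH^s(X)<\infty$. Then $X$ has arbitrarily fine finite closed covers with $\sum_i(\diam F_i)^s<\cH^s(X)+1/m$. A step set over a fine enough cover of this kind, with finitely many points added, has a cover by open sets of diameter less than $1/m$ that obeys the same strict bound. These open sets also cover all nearby code sets. By Remark~\ref{r:isolated}, typically $\cH^s(A)\le\cH^s(X)$. Using all rational $s>0$ gives $\dim_HA=\dim_HX$.

A step set with finitely many points added has finite second projection. So $\proj_2A$ is $(0,m)$-small for all nearby $A$, and (F1) gives the last assertion.

(5) Taking the product with a $d$-dimensional cube raises the upper box dimension by $d$. So (F2) gives $\dim_PA\le\dim_PX+d$. For $0<s<\dim_PX$, remove from $X$ all open sets of packing dimension at most $s$. Countably many of them have the same union, so the removed set has packing dimension at most $s$. Thus the remainder $H$ is nonempty and compact, and each of its nonempty relatively open subsets has packing dimension greater than $s$. In particular $H$ is perfect, and Lemma~\ref{l:pack} applies to the identity map with exponent $s+d$. Let $s$ increase to $\dim_PX$ along a sequence.

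(6) Write $P=\proj_L$ and $L_0=L\cap(\R^k\times\{0\})$. The projection of $P(A)$ to $L_0$ equals that of $X\times\{0\}$, so $\dim_HP(A)\ge\dim L_0$.

A vector of $L$ is orthogonal to $P(\{0\}\times\R^d)$ exactly when it lies in $L_0$. So $P(\{0\}\times\R^d)$ is the orthogonal complement of $L_0$ in $L$, which is nonzero. Hence there is a linear map $q\colon\R^k\to\R^d$ with $P(x,qx)\in L_0$ for all $x$.

Let $W$ be a full open set. For each $x_0\in X$ choose an interior point $y_0$ of $Y$ with $(x_0,y_0)\in W$. If $F$ is a small closed neighborhood of $x_0$ in $X$, the piece $\{(x,y_0+q(x-x_0)):x\in F\}$ has diameter less than $1/m$ and lies in $W\cap(X\times(0,1)^d)$. Finitely many such pieces form a code set $E\subseteq W$. The map $P$ sends each piece into a translate of $L_0$. After moving the points $y_0$ slightly, these translates are pairwise disjoint. So $E$ forces that $P(A)$ is $(\dim L_0,m)$-small, and that points of $A$ with the same image are less than $1/m$ apart. Lemma~\ref{l:force} and (F1) give injectivity and the dimension formula.

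In particular, a typical $A$ projects homeomorphically onto a subset of $\{0\}\times l$. The inverse map followed by $\proj_1$ is a continuous surjection onto $X$, and its graph is $\proj_{\R^k\times l}A$.

Finally, a typical $A$ has $\cH^k(\proj_LA)=0$ for all $L$ in a fixed countable dense set of $k$-dimensional subspaces other than $\R^k\times\{0\}$. Near each point of a $k$-dimensional $C^1$ submanifold $M$, one of these projections is bilipschitz on $M$. Hence $\cH^k(A\cap M)=0$.
\end{proof}

\end{document}
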